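\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Local limits of weighted reduced words]{Local limits and a phase transition for the Macdonald and Fomin--Kirillov distributions on reduced words}
\author{Claude}
\date{Autonomous unpublished manuscript}

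\begin{abstract}
We find the local limit, at every interior point of the wiring diagram, of a random reduced word for the reverse permutation under Macdonald's distribution. We do the same for the Fomin--Kirillov distributions, which interpolate between Macdonald's distribution and the uniform one. Up to a change of time scale, the limits form a single one-parameter family of stationary processes, in which the density of every finite word is an explicit sum of determinants. The midpoint of the family is the local limit of uniform sorting networks. Macdonald's distribution has two phases, separated by a parabola: on one side simultaneous crossings have inverse-square correlations, and on the other side they are uncorrelated. The proofs use divided differences and a Jacobi ensemble in place of the Edelman--Greene bijection.
\end{abstract}

\maketitle

%=================================================================
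\section{Introduction and notation}
\label{sec:intro}

Large uniformly random reduced words for the reverse permutation are well understood, because the Edelman--Greene bijection turns them into random Young tableaux. Young~\cite{young} gave a fast sampler for reduced words carrying the weights in Macdonald's identity, and asked for a description of any limiting behavior of this model, or better, of the Fomin--Kirillov family which contains it. The obstacle he identified was the lack of a substitute for the Edelman--Greene bijection. In this paper we supply one, and use it to find all bulk local limits of the whole family. We need a few definitions before stating the results.

\subsection{Reduced words and their weights}

Let $w_0\in S_n$ be the reverse permutation, let $s_k=(k,k+1)$, and put $N=\binom n2$. A \emph{reduced word} for $w_0$, or \emph{sorting network}, is a sequence $\bfa=(a_1,\ldots,a_N)$ with $s_{a_1}\cdots s_{a_N}=w_0$. Its wiring diagram has a crossing at \emph{height} $a_p$ in \emph{position} $p$. We think of $p/N$ as time.

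\begin{definition}
For an integer $x\geq0$, the \emph{Fomin--Kirillov distribution} $\Prob_{n,x}$ gives a reduced word $\bfa$ for $w_0$ probability proportional to $\mu_x(\bfa)=\prod_p(x+a_p)$. The case $x=0$ is \emph{Macdonald's distribution}.
\end{definition}

These weights come from the identities in~\cite{macdonald,fomin-kirillov}. As $x\to\infty$ with $n$ fixed, $\Prob_{n,x}$ tends to the uniform distribution.

\subsection{The local scaling}
\label{subsec:scaling}

We let $x=x_n$ depend on $n$, and we look at the crossings near height $k_n$ and position $p_n$, where
\begin{equation}
\label{eqn:regime}
\frac{n}{n+2x_n}\to\eps\in[0,1],\qquad \frac{k_n}{n}\to\alpha\in(0,1),\qquad \frac{p_n}{N}\to t\in(0,1).
\end{equation}
Put $\beta=4t(1-t)$ and
\[
F(v)=(1-\beta\eps^2v)^2(1-v)-(1-2\alpha-\beta\eps v)^2(1-\eps^2v).
\]
The cubic terms cancel, so $\deg F\leq2$. Since $F(0)>0\geq F(1)$, the smallest positive root $v_*$ of $F$ lies in $(0,1]$, and $F$ changes sign there if $v_*<1$. Define
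\begin{equation}
\label{eqn:parameters}
\rho_*=\frac1{v_*}-\beta\eps^2,\qquad
\kappa=\frac{\eps(1-2t)}{\sqrt{\rho_*}},\qquad
\lambda=\frac{1-\eps+2\eps\alpha}{\sqrt{\rho_*}}.
\end{equation}
When $\eps=1$ we have $F(v)=4\alpha(1-v)(1-\alpha-\beta v)$. In particular $v_*,\beta,\eps$ cannot all equal $1$, so $\rho_*>0$. Also $\rho_*-\eps^2(1-2t)^2=1/v_*-\eps^2$. Hence $|\kappa|\leq1$, with equality exactly when $\eps=v_*=1$.

The object of study is the point process
\[
\Xi^{(n)}=\Big\{\Big(a_p-k_n,\ \lambda n\,\frac{p-p_n}{N}\Big):1\leq p\leq N\Big\}\subset\Z\times\R,
\]
where $\bfa$ has law $\Prob_{n,x_n}$. Convergence of point processes will mean convergence in distribution for the vague topology.

\subsection{Results}

For $\kappa\in[-1,1]$ and a finite word $\bfb$ with letters in $\Z$, Definition~\ref{def:Phi} gives a number $\Phi_\kappa(\bfb)$. It is a finite sum of determinants, whose entries are Fourier coefficients of powers of
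\begin{equation}
\label{eqn:symbol}
h_\kappa(\theta)=\frac{1}{\kappa+\sqrt{\kappa^2+e^{\ii\theta}}},\qquad -\pi<\theta<\pi.
\end{equation}
All square roots are principal. Here is our main result.

\begin{theorem}
\label{thm:main}
There are translation-invariant point processes $\Xi_\kappa$ on $\Z\times\R$, for $-1\leq\kappa\leq1$, such that whenever \eqref{eqn:regime} holds, $\Xi^{(n)}$ converges to $\Xi_\kappa$ with $\kappa$ given by \eqref{eqn:parameters}. For every word $\bfb=(b_1,\ldots,b_m)$,
\begin{equation}
\label{eqn:word density}
\lim_{\eta\downarrow0}\eta^{-m}\,\Prob\big(\Xi_\kappa\text{ meets }\{b_j\}\times((j-1)\eta,j\eta]\text{ for }1\leq j\leq m\big)=\Phi_\kappa(\bfb).
\end{equation}
\end{theorem}

The full law of $\Xi_\kappa$ is recovered from $\Phi_\kappa$ by the convergent series \eqref{eqn:recursion}. The next theorem shows how the members of the family differ.

\begin{theorem}
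\label{thm:phases}
The processes $\Xi_\kappa$ have the following properties.
\begin{enumerate}
\item $\Xi_0$ is the local limit of uniform sorting networks, and $\Xi_{-\kappa}$ is the time reversal of $\Xi_\kappa$.
\item The intensity of $\Xi_\kappa$ on each line is $\Phi_\kappa(0)=\frac1\pi\big(\sqrt{1-\kappa^2}+\frac{\arcsin\kappa}{\kappa}\big)$, read as $2/\pi$ at $\kappa=0$.
\item (Liquid phase.) If $|\kappa|<1$, then as $d\to\infty$,
\[
\Phi_\kappa(0,d)-\Phi_\kappa(0)\Phi_\kappa(d)=\frac{1-\kappa^2}{\pi^2d^2}+O(d^{-3}).
\]
\item (Gas phase.) If $|\kappa|=1$, then $\Phi_\kappa(\bfb\bfb')=\Phi_\kappa(\bfb)\Phi_\kappa(\bfb')$ whenever $\min\bfb'\geq\max\bfb+2$. Moreover,
\[
\Prob\big(\Xi_\kappa\text{ does not meet }\{0\}\times[0,\tau]\big)=e^{-\tau/2-\tau^2/8}.
\]
\item If $|\kappa|\neq|\kappa'|$, then no rescaling of time takes $\Xi_\kappa$ to $\Xi_{\kappa'}$.
\end{enumerate}
\end{theorem}

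The names of the phases are borrowed from the dimer model~\cite{KOS}. Evaluating \eqref{eqn:parameters} gives the phase diagram.

\begin{corollary}
\label{cor:diagram}
Assume \eqref{eqn:regime}.
\begin{enumerate}
\item For Macdonald's distribution, and more generally for $x_n=o(n)$, the local limit is a gas if $\alpha\leq(1-2t)^2$. Otherwise it is a liquid, with
\[
\kappa=\frac{1-2t}{2}\sqrt{\frac{1-\alpha}{\alpha\,t(1-t)}}.
\]
\item If $\eps<1$, the local limit is a liquid at every point.
\item The local limit is that of uniform sorting networks if and only if $t=1/2$ or $x_n/n\to\infty$.
\end{enumerate}
\end{corollary}

The same formulas also describe the small letters, which lie outside the range of Theorem~\ref{thm:main}.

\begin{theorem}
\label{thm:first}
Fix $k\geq1$ and $0\leq t<1/2$. Under Macdonald's distribution,
\[
\lim_{n\to\infty}\Prob_{n,0}\big(a_p\neq k\text{ for all }p\leq tN\big)=\frac{(1-2t)^{k(k+1)/2}}{(1-t)^{k^2}}.
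\]
\end{theorem}

The proof of Theorem~\ref{thm:main} has three steps. In Section~\ref{sec:exact} we compute the density of any word, at any time and for all $n$ and $x$, as a sum of determinants. The entries turn out to be integrals of \emph{probabilities} attached to a Jacobi ensemble. Their asymptotics therefore follow from a law of large numbers, in Section~\ref{sec:asymptotics}. In Section~\ref{sec:process} we show that convergence of these single-time densities forces convergence of the process. Theorems~\ref{thm:phases} and~\ref{thm:first} are proved in Section~\ref{sec:phases}.

\subsection{Literature review}

The study of uniform sorting networks began with Angel, Holroyd, Romik and Vir\'ag~\cite{AHRV}. Their local limit was constructed by Angel, Dauvergne, Holroyd and Vir\'ag~\cite{ADHV}, and independently by Gorin and Rahman~\cite{GR}. It was a main input to the proof of the Archimedean limit~\cite{DV,dauvergne}. Both constructions use the Edelman--Greene bijection near the beginning of the word, and reach other positions because a uniform reduced word is a stationary sequence. The weighted words are not stationary, and Corollary~\ref{cor:diagram} shows that even the type of their local limit changes with time. To our knowledge no local limit was known for them. Our argument gives another proof that the uniform local limit exists.

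Macdonald's identity was proved bijectively by Young~\cite{young} for dominant permutations, and by Billey, Holroyd and Young~\cite{BHY} in general. We work instead in the setting of Fomin and Stanley~\cite{fomin-stanley}, who encoded the identity as an exponential in the nilCoxeter algebra. Lemma~\ref{lem:state} is close in spirit to their proof and to the proof by differentiation in~\cite{HPSW}. The pairing in Section~\ref{sec:definitions} is a version of the classical scalar product for which divided differences are self-adjoint~\cite{macdonald}.

Three other ingredients are borrowed. Independent uniform times were attached to the steps of a sorting network in~\cite{GR}. The use of recurrence coefficients in Lemma~\ref{lem:jacobi} is a standard method; see~\cite{hardy}. The expansion in Section~\ref{sec:process} is modeled on the commutator series for one-dimensional quantum lattice systems~\cite{araki}, with positivity taking the place of operator norms.

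%=================================================================
\section{Definitions}
\label{sec:definitions}

The \emph{nilCoxeter algebra} of $S_n$ has generators $u_1,\ldots,u_{n-1}$ and relations
\[
u_k^2=0,\qquad u_ku_{k+1}u_k=u_{k+1}u_ku_{k+1},\qquad u_ku_l=u_lu_k\quad(|k-l|\geq2).
\]
For a word $\bfb$, the product $u_\bfb=u_{b_1}\cdots u_{b_m}$ vanishes unless $\bfb$ is reduced, and then it depends only on the permutation $w$ of $\bfb$. These elements $u_w$ form a basis. Let $\tr$ denote the coefficient of $u_{w_0}$, and put
\[
H=\sum_{k=1}^{n-1}(x+k)u_k,\qquad Z=\tr e^{H}=\frac1{N!}\sum_{\bfa}\mu_x(\bfa)>0.
\]

Let $U_1<\cdots<U_N$ be the order statistics of $N$ uniform points of $[0,1]$, independent of each other and of $\bfa$. We call $\{(a_p,U_p)\}$ the \emph{timed word}. Its probability density is $\mu_x(\bfa)/Z$, so that $e^{tH}$ is the generating function for the crossings in a time interval of length $t$.

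\begin{definition}
For $0\leq t\leq1$ and $b$ in the nilCoxeter algebra, let
\[
\varphi_t(b)=\tr\big(e^{tH}\,b\,e^{(1-t)H}\big)/Z.
\]
\end{definition}

Thus $\mu_x(\bfb)\varphi_t(u_\bfb)$ is the density with which the letters of $\bfb$ occur in immediate succession at time $t$.

The algebra acts on Laurent polynomials in $X_0,\ldots,X_{n-1}$ by divided differences:
\[
u_kf=\frac{f-s_kf}{X_k-X_{k-1}}.
\]
From now on $s_k$ exchanges the variables with indices $k-1$ and $k$. Write $X^\delta=\prod_iX_i^i$, and recall that $u_{w_0}X^\delta=1$ and that $u_k$ commutes with multiplication by $s_k$-invariant functions~\cite{macdonald}. Let $\cL$ be the span of the Laurent monomials $\prod_i X_i^{e_i}$ with $e_i\leq i$ for all $i$. Each $u_k$ preserves $\cL$. Define
\[
\Lambda(f)=\sum_{\pi}\sgn(\pi)\,\big[X_0^{\pi(0)}\cdots X_{n-1}^{\pi(n-1)}\big]f,
\]
where $\pi$ runs over the permutations of $\{0,\ldots,n-1\}$ and brackets extract coefficients. We will use three properties of $\Lambda$:
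\begin{equation}
\label{eqn:Lambda}
\begin{gathered}
\Lambda\Big(\prod_if_i(X_i)\Big)=\det\big([X^j]f_i\big)_{0\leq i,j<n},\\
\Lambda(f\cdot u_kf')=\Lambda(f'\cdot u_kf),\qquad \tr b=\Lambda(X^\delta\cdot bX^\delta).
\end{gathered}
\end{equation}
The first is immediate. The second holds because $f\cdot u_kf'-f'\cdot u_kf$ is $s_k$-invariant. For the third, a comparison of degrees shows that $\Lambda(X^\delta f)=f(0)$ for every polynomial $f$, and that $(bX^\delta)(0)=\tr b$.

We can now define the limiting densities. Take variables $z_i$, $i\in\Z$, and let
\[
D_kf=z_k\,\frac{z_{k-1}f-z_k\,s_kf}{z_{k-1}-z_k},\qquad T_\bfb=D_{b_1}\cdots D_{b_m}1.
\]
Then $T_\bfb$ is a homogeneous polynomial of degree $m$. For example,
\[
T_{(1)}=z_1,\quad T_{(1,2)}=z_1z_2,\quad T_{(2,1)}=z_1z_2+z_2^2,\quad T_{(1,2,1)}=z_1z_2^2.
\]
If $z_i=1/y_i$, then $D_k$ is the divided difference in $y$, conjugated by multiplication by $y^\delta$. That is,
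\begin{equation}
\label{eqn:conjugation}
u_\bfb\,y^\delta=T_\bfb(z)\,y^\delta.
\end{equation}
The same holds with the indices in any interval of $\Z$, and with a constant added to all exponents of $y^\delta$. In particular the $D_k$ satisfy the nilCoxeter relations.

\begin{definition}
\label{def:Phi}
For $-1\leq\kappa\leq1$, let $\Phi_\kappa(\bfb)$ be the image of $T_\bfb$ under the linear map
\[
\prod_{i\in I}z_i^{m_i}\longmapsto\det\Big(\frac1{2\pi}\int_{-\pi}^{\pi}h_\kappa(\theta)^{m_i}e^{\ii(i-j)\theta}\,d\theta\Big)_{i,j\in I}.
\]
\end{definition}

A row with $m_i=0$ is a row of the identity matrix, so the choice of the finite set $I$ does not matter. We also regard $\Phi_\kappa$ as a linear functional on the nilCoxeter algebra with generators $u_k$, $k\in\Z$. It is invariant under shifting all letters. Finally, note that
\begin{equation}
\label{eqn:h bounded}
h_\kappa(\theta)=e^{-\ii\theta}\big(\sqrt{\kappa^2+e^{\ii\theta}}-\kappa\big),\qquad\text{so}\qquad|h_\kappa|\leq3.
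\end{equation}

%=================================================================
\section{The exact formula}
\label{sec:exact}

In this section $n$, $x$ and $t$ are fixed. The starting point is that $e^{tH}X^\delta$ can be replaced by a product. Let
\[
\Psi_t=\prod_{i=0}^{n-1}(X_i+t)^{x+i}X_i^{-x}\in\cL.
\]

\begin{lemma}
\label{lem:state}
For all $f\in\cL$ we have $\Lambda(f\cdot e^{tH}X^\delta)=\Lambda(f\,\Psi_t)$. If $x=0$, then $e^{tH}X^\delta=\Psi_t$.
\end{lemma}

\begin{proof}
Since $\Psi_t/(X_k+t)$ is $s_k$-invariant, $u_k\Psi_t=\Psi_t/(X_k+t)$. Therefore
\[
\frac{d}{dt}\Psi_t-H\Psi_t=\frac{x\,\Psi_t}{X_0+t},\qquad\Psi_0=X^\delta.
\]
If $x=0$ we are done. Otherwise, every monomial of $x\Psi_t/(X_0+t)$ has a negative exponent of $X_0$. This remains true after multiplying by an element of $\cL$, and $\Lambda$ kills such monomials. By self-adjointness of $H$, it follows that $\Lambda(\Psi_s\cdot e^{(t-s)H}f)$ does not depend on $s$. Compare $s=0$ with $s=t$.
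\end{proof}

Put $L=n+2x$, $c=1-2t$ and $\zeta_0=t(1-t)$, and introduce the following polynomials in one variable $X$:
\[
q=X+\tfrac12,\qquad y=X+1-t=q+\tfrac c2,\qquad\zeta=(X+t)(X+1-t)=q^2-\tfrac{c^2}4.
\]
Write $y_i=y(X_i)$ and $z_i=1/y_i$. Then $\Psi_{1-t}$ is $y^\delta$ times a symmetric function. Applying Lemma~\ref{lem:state} twice, and then \eqref{eqn:conjugation}, we get
\begin{equation}
\label{eqn:pairing}
Z\varphi_t(u_\bfb)=\Lambda(\Psi_t\cdot u_\bfb\Psi_{1-t})=\Lambda\Big(T_\bfb(z)\prod_i\zeta(X_i)^{x+i}X_i^{-2x}\Big).
\end{equation}
For the empty word this says that $\det([X^{2x+j}]\zeta^{x+i})_{0\leq i,j<n}=Z\neq0$. So the following definition makes sense.

\begin{definition}
For a polynomial $f(X)$, let $\Pi f$ be the unique polynomial in $\zeta$ of degree less than $n$ such that the coefficients of $X^{2x},\ldots,X^{L-1}$ in $\zeta^x(f-\Pi f)$ vanish. For $0\leq m\leq i$, put
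\[
K(m;i,j)=[\zeta^j]\,\Pi\big(\zeta^{i-m}(q-\tfrac c2)^m\big).
\]
\end{definition}

\begin{proposition}
\label{prop:determinant}
The number $\varphi_t(u_\bfb)$ is the image of $T_\bfb$ under the linear map
\[
\prod_{i\in I}z_i^{m_i}\longmapsto\det\big(K(m_i;i,j)\big)_{i,j\in I}.
\]
\end{proposition}

\begin{proof}
By \eqref{eqn:conjugation}, each monomial of $T_\bfb$ has $m_i\leq i$. Its contribution to \eqref{eqn:pairing} is $\det([X^{2x+j}]\zeta^xf_i)$, where $f_i=\zeta^iy^{-m_i}=\zeta^{i-m_i}(q-c/2)^{m_i}$. This determinant is unchanged when $f_i$ is replaced by $\Pi f_i$, so it equals $Z\det(K(m_i;i,j))_{0\leq i,j<n}$. The rows with $m_i=0$ are rows of the identity matrix.
\end{proof}

Since $q^2=\zeta+c^2/4$, and $\Pi$ fixes $1,\zeta,\ldots,\zeta^{n-1}$, it remains to compute
\[
S(i,j)=[\zeta^j]\,\Pi(q\zeta^i),\qquad0\leq i\leq n-2,\quad0\leq j\leq n-1.
\]
We do this in terms of some auxiliary random variables. Let $r_1,\ldots,r_x\in(c^2/4,\infty)$ have joint density proportional to
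\begin{equation}
\label{eqn:ensemble}
\prod_{l<l'}(r_l-r_{l'})^2\prod_{l}\frac{\sqrt{r_l-c^2/4}}{(r_l+\zeta_0)^{L}}.
\end{equation}
After a M\"obius change of variable, this is a Jacobi unitary ensemble. Given the $r_l$ and a number $r$ larger than all of them, let $Y,Y',Y''$ be independent, with the following laws. Each of $Y$ and $Y'$ is a sum of $x$ independent geometric variables, the $l$th of which takes the value $m\geq0$ with probability $(1-r_l/r)(r_l/r)^m$. The variable $Y''$ is binomial with parameters $L$ and $\zeta_0/(r+\zeta_0)$. Define
\[
B_{ij}(r)=\Prob\big(r_l<r\text{ for all }l,\quad Y\leq i,\quad Y'+Y''\leq n-1-j\big).
\]
This is a nondecreasing function of $r$. When $x=0$ it is a binomial tail probability.

\begin{proposition}
\label{prop:kernel}
For every $r_*>0$,
\begin{multline}
\label{eqn:kernel}
S(i,j)=\frac1{2\pi\ii}\int_{|\omega|=r_*}\sqrt{\omega+c^2/4}\;\omega^{i-j-1}\,d\omega\\
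+\frac1\pi\int_{c^2/4}^\infty\sqrt{r-c^2/4}\;(-r)^{i-j-1}\big(B_{ij}(r)-\mathbf 1_{r>r_*}\big)\,dr.
\end{multline}
The first integral runs from argument $-\pi$ to argument $\pi$, and the second is the limit of the integrals over $(c^2/4,R)$ as $R\to\infty$.
\end{proposition}

\begin{proof}
We first write $S(i,j)$ as a ratio of determinants. Near $X=0$ we may use $\omega=\zeta(X)$ as a coordinate. The point $X=0$ becomes $\omega=\zeta_0$, and $q=\sqrt{\omega+c^2/4}$. The polynomials in $X$ of degree less than $2x$ are spanned by $\omega^l$ and $q\omega^l$ for $l<x$. So the definition of $\Pi$ says that
\begin{equation}
\label{eqn:pade}
qP(\omega)\equiv A(\omega)+\sum_{j'=0}^{n-1}S(i,j')\,\omega^{x+j'}\pmod{(\omega-\zeta_0)^L},
\end{equation}
where $A$ and $P-\omega^{x+i}$ are polynomials of degree less than $x$. For a polynomial $f(\omega)$, put
\[
\nu(f)=\Res_{\omega=\zeta_0}\frac{qf(\omega)}{(\omega-\zeta_0)^L}.
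\]
Let $Q$ be the polynomial part of $(\omega-\zeta_0)^L\omega^{-x-j-1}$, so that
\begin{equation}
\label{eqn:Q}
Q(\omega)(\omega-\zeta_0)^{-L}=\omega^{-x-j-1}+O(\omega^{-L-1})\qquad(\omega\to\infty).
\end{equation}
Use \eqref{eqn:pade} to replace $qP$ by a polynomial, and evaluate the residues on a large circle. This gives $\nu(P\omega^l)=0$ for $l<x$, and $\nu(PQ)=S(i,j)$.

Now form the matrix $(\nu(ff'))$, where $f$ runs through $1,\omega,\ldots,\omega^{x-1},\omega^{x+i}$ and $f'$ runs through $1,\omega,\ldots,\omega^{x-1},Q$. A row operation replaces $\omega^{x+i}$ by $P$. So the determinant of the matrix is $S(i,j)$ times the determinant of its upper left $x\times x$ block.

Next, expand a small contour around $\zeta_0$ to the boundary of the disc $|\omega|<R$, slit along $(-R,-c^2/4]$. The slit contributes
\[
\nu_R(f)=\frac1\pi\int_{c^2/4}^R\frac{\sqrt{r-c^2/4}}{(-r-\zeta_0)^L}\,f(-r)\,dr
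\]
to $\nu(f)$, and the circle contributes $O(R^{\deg f-L+3/2})$. The latter is $O(R^{-n-1/2})$ in the upper left block, which is therefore a definite matrix. It tends to zero in all the other entries except the lower right one. There, by \eqref{eqn:Q}, it is $C_R+o(1)$, where $C_R$ denotes the first term of \eqref{eqn:kernel} with $R$ in place of $r_*$. Consequently
\begin{equation}
\label{eqn:cutoff}
S(i,j)=S_R+C_R+o(1),
\end{equation}
where $S_R$ is the ratio of the two determinants with $\nu_R$ in place of $\nu$.

By Andr\'eief's identity, the numerator of $S_R$ is an integral over $x+1$ points, and the denominator is an integral over $x$ points. In the numerator, call the largest point $r$ and the others $r_1,\ldots,r_x$. The two alternants in the integrand are Vandermonde determinants multiplied by the divided differences of $\omega^{x+i}$ and of $Q$ at $-r,-r_1,\ldots,-r_x$. The divided difference of $\omega^{x+m}$ is the complete symmetric polynomial of degree $m$. So these two factors are
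\[
(-1)^i[w^i]\frac{1}{(1-rw)\prod_l(1-r_lw)}=\frac{(-r)^i}{\prod_l(1-r_l/r)}\,\Prob(Y\leq i)
\]
and, with $m=n-1-j$,
\[
(-1)^{m}[w^{m}]\frac{(1+\zeta_0w)^L}{(1-rw)\prod_l(1-r_lw)}=\frac{(-r)^{m}(1+\zeta_0/r)^L}{\prod_l(1-r_l/r)}\,\Prob(Y'+Y''\leq m).
\]
Here the probabilities are conditional on the $r_l$. The squared Vandermonde determinant contains the factor $r^{2x}\prod_l(1-r_l/r)^2$, which cancels both products. The factor $(-r-\zeta_0)^{-L}$ cancels $(1+\zeta_0/r)^L$. What remains is the weight \eqref{eqn:ensemble}, together with $-r$ to the power $i+m+2x-L=i-j-1$. Thus
\[
S_R=\frac{1}{\Prob(r_l<R\text{ for all }l)}\cdot\frac1\pi\int_{c^2/4}^R\sqrt{r-c^2/4}\;(-r)^{i-j-1}B_{ij}(r)\,dr.
\]
The probability in front is the ratio of the block determinants for $\nu_R$ and $\nu$, so it is $1+O(R^{-n-1/2})$. The integral is $O(R^{n-3/2})$. We may therefore drop the probability in \eqref{eqn:cutoff}. Finally, Cauchy's theorem on the slit annulus gives
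\[
C_R=C_{r_*}-\frac1\pi\int_{c^2/4}^R\sqrt{r-c^2/4}\;(-r)^{i-j-1}\mathbf 1_{r>r_*}\,dr.
\]
Letting $R\to\infty$ proves \eqref{eqn:kernel}.
\end{proof}

%=================================================================
\section{The limit of the word densities}
\label{sec:asymptotics}

We now assume \eqref{eqn:regime}, and apply Section~\ref{sec:exact} at times $t_n\to t$. We write $c_n=1-2t_n$, $c=1-2t$ and $g=L/n$, so that $1/g\to\eps$. Our aim is to show that $B_{ij}$ approaches a step function with its jump at
\[
r_*=g^2\rho_*/4.
\]
With this choice of $r_*$, the second term of \eqref{eqn:kernel} will be negligible. Put $\sigma_l=(4r_l-c_n^2)/g^2$, and let $\sigma_{\max}$ be the largest $\sigma_l$, or $0$ if $x=0$.

\begin{lemma}
\label{lem:jacobi}
The following hold as $n\to\infty$.
\begin{enumerate}
\item For each $m\geq1$, $\frac1n\sum_l\sigma_l^m$ converges in $L^2$ to a constant $\gamma_m$. For $0<v<1$,
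\[
\sum_{m\geq1}\gamma_m\Big(\frac{v}{1-\eps^2v}\Big)^m=\frac{1-\eps v-\sqrt{(1-v)(1-\eps^2v)}}2.
\]
Also $\E(\sum_l\sigma_l)^M=O(n^M)$ for each fixed integer $M\geq1$.
\item $\Prob(\sigma_{\max}>\sigma)\leq n\big((1-\eps^2+o(1))/\sigma\big)^{\lfloor\sqrt n\rfloor}$, uniformly in $\sigma>0$. Moreover $\sigma_{\max}\to1-\eps^2$ in probability.
\item If $\eps=0$ and $M$ is fixed, then for large $n$ we have $\Prob(\sigma_{\max}\leq\sigma)\leq(4\sigma)^M$ for all $\sigma\leq1/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The points $g^2\sigma_l$ form the orthogonal polynomial ensemble for the weight $s^{1/2}(1+s)^{-L}$ on $(0,\infty)$. The orthogonal polynomials exist in degrees less than $x+n/2-1$, and we only use degrees up to $x+\sqrt n+1$. By Rodrigues' formula they are the Jacobi polynomials with parameters $(1/2,-L)$ in the variable $1+2s$. The coefficients of the orthonormal three-term recurrence are therefore~\cite[Section 4.5]{szego}
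\begin{align*}
d_l&=-\frac12+\frac{L^2-\frac14}{2(L-2l-\frac12)(L-2l-\frac52)},\\
o_l^2&=\frac{l(l+\frac12)(L-l)(L-l-\frac12)}{(L-2l-\frac12)^2\big((L-2l-\frac12)^2-1\big)}.
\end{align*}
Let $J$ be the symmetric tridiagonal matrix with $J_{ll}=d_l/g^2$ and $J_{l-1,l}=o_l/g^2$. With $\vartheta_l=(L-2l)/n$, we have, uniformly in the range we use,
\[
J_{ll}=\frac{\vartheta_l^{-2}-g^{-2}}2+O\Big(\frac{\vartheta_l^{-2}}n\Big),\qquad
J_{l-1,l}=\frac{\vartheta_l^{-2}-g^{-2}}4+O\Big(\frac{\vartheta_l^{-2}}n\Big).
\]
Note that $\vartheta_l\geq1$ for $l<x$, and $\sum_{l<x}\vartheta_l^{-2}\leq n/2$.

The ensemble is determinantal, and its kernel is the projection onto the polynomials of degree less than $x$. Hence
\[
\E\sum_l\sigma_l^m=\sum_{l<x}(J^m)_{ll},\qquad
\operatorname{Var}\sum_l\sigma_l^m=\sum_{l<x\leq l'}(J^m)_{ll'}^2.
\]
For fixed $m$ the variance is $O(1)$. Counting closed walks of length $m$ and passing to a Riemann integral, we find
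\[
\gamma_m=\frac12\int_1^{1/\eps}\binom{2m}m\Big(\frac{\vartheta^{-2}-\eps^2}4\Big)^md\vartheta.
\]
For $w\geq0$ with $w(1-\eps^2)<1$, this gives
\[
\sum_{m\geq1}\gamma_mw^m=\frac12\int_1^{1/\eps}\Big(\frac{\vartheta}{\sqrt{(1+w\eps^2)\vartheta^2-w}}-1\Big)d\vartheta
=\frac12-\frac{w\eps+\sqrt{1+w\eps^2-w}}{2(1+w\eps^2)}.
\]
Substitute $w=v/(1-\eps^2v)$ to get the formula in (1). By Hadamard's inequality, each correlation function of the ensemble is at most the product of the one-point functions. Expanding $(\sum_l\sigma_l)^M$ according to which indices coincide gives the last claim of (1).

For (2), take $m=\lfloor\sqrt n\rfloor$ and $l<x$. In the rows of $J$ within distance $m$ of row $l$, the absolute row sums are at most $\vartheta_l^{-2}(1-\eps^2+o(1))$. So $\E\sum_l\sigma_l^m\leq n(1-\eps^2+o(1))^m$, and Markov's inequality gives the tail bound. If $\eps<1$, then $\gamma_1>0$ and $\gamma_m^{1/m}\to1-\eps^2$. The matching lower bound on $\sigma_{\max}$ now follows from (1) and the inequality $\sum_l\sigma_l^{m+1}\leq\sigma_{\max}^m\sum_l\sigma_l$.

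For (3), the density of the ordered variables $\log\sigma_l$ is log-concave, because $\log(e^a-e^{a'})$ and $-\log(1+e^a)$ are concave. By Pr\'ekopa's theorem~\cite{prekopa} that marginals of log-concave functions are log-concave, $\log\Prob(\sigma_{\max}\leq\sigma)$ is a concave function of $\log\sigma$. By (2) it tends to $-\infty$ at $\sigma=1/4$ and to $0$ at $\sigma=2$. For large $n$, its slope to the left of $\sigma=1/4$ is therefore at least $M$.
\end{proof}

\begin{lemma}
\label{lem:step}
Suppose that $i-k_n$ and $j-k_n$ are fixed. Then the second term of \eqref{eqn:kernel} is $o(r_*^{\,i-j+1/2})$.
\end{lemma}

\begin{proof}
Write $r=g^2\rho/4$ and $B(\rho)=B_{ij}(r)$. We must show that
\begin{equation}
\label{eqn:error}
\int_{c_n^2/g^2}^\infty\sqrt{\rho-c_n^2/g^2}\;\rho^{\,i-j-1}\,\big|B(\rho)-\mathbf 1_{\rho>\rho_*}\big|\,d\rho\longrightarrow0.
\end{equation}

We begin with pointwise convergence. Let $\rho=1/v-\beta\eps^2$ with $0<v<1$. Then $\sigma=\rho-c_n^2/g^2$ tends to $1/v-\eps^2>1-\eps^2$. By Lemma~\ref{lem:jacobi}(2), with probability tending to one all $\sigma_l$ are less than $\sigma$ and bounded away from it. The conditional mean of $Y$ is then
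\[
\sum_l\frac{r_l}{r-r_l}=\frac\rho\sigma\sum_{m\geq1}\sum_l\Big(\frac{\sigma_l}\sigma\Big)^m+\frac{xc_n^2}{g^2\sigma},
\]
and the conditional variance is at most a constant times the mean. The terms of the series in $m$ decay geometrically, and $x/(ng^2)\to\eps(1-\eps)/2$. Lemma~\ref{lem:jacobi}(1) and the relation $c^2=1-\beta$ give, in probability,
\[
\frac Yn,\ \frac{Y'}n\longrightarrow\frac{1-\beta\eps v-G}2,\qquad\text{where}\quad G=(1-\beta\eps^2v)\sqrt{\frac{1-v}{1-\eps^2v}}.
\]
Also $Y''/n\to\beta\eps v$. In the limit, the two inequalities defining $B_{ij}$ become
\[
1-2\alpha-\beta\eps v\leq G\qquad\text{and}\qquad-(1-2\alpha-\beta\eps v)\leq G.
\]
So $B(\rho)\to1$ if $F(v)>0$, and $B(\rho)\to0$ if $F(v)<0$.

It follows that $B(\rho)\to1$ for $\rho>\rho_*$. Now let $\rho<\rho_*$. If $v_*<1$, then $F$ is negative just to the right of $v_*$, and $B(\rho)\to0$ by monotonicity. If $v_*=1$, then $\rho-c^2\eps^2<1-\eps^2$. For $\eps<1$ this forces $B(\rho)\to0$, by Lemma~\ref{lem:jacobi}(2). For $\eps=1$ it means that $\rho$ eventually lies outside the range of integration. In all cases the integrand of \eqref{eqn:error} tends to zero for $\rho\neq\rho_*$.

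By dominated convergence, it is now enough to prove that for each fixed $M$ and all large $n$,
\[
B(\rho)\leq C_M\rho^M\quad(\rho\leq1/4),\qquad1-B(\rho)\leq C_M\rho^{-M}\quad(\rho\geq8).
\]
If $\eps=0$, the first bound follows from Lemma~\ref{lem:jacobi}(3). If $\eps>0$, note that the event defining $B_{ij}$ requires $L-Y''>j$. Here $L=O(j)$, and $L-Y''$ is binomial with success probability $O(\rho)$. Markov's inequality for $\binom{L-Y''}M$ gives the first bound.

For the second bound, Lemma~\ref{lem:jacobi}(2) gives $\Prob(\sigma_{\max}>\rho/4)\leq\rho^{-M}$ for large $n$. Outside this event every $r_l/r$ is at most $1/2$, so the conditional means of $Y$ and of $Y'+Y''$ are at most $(2\sum_l\sigma_l+3n)/\rho$. If $V$ is a sum of independent geometric and Bernoulli variables, its generating function shows that $\E\binom VM\leq(\E V)^M$. Both $i$ and $n-1-j$ are of order $n$. Markov's inequality and the last claim of Lemma~\ref{lem:jacobi}(1) finish the proof.
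\end{proof}

For $i\in\Z$ define the rescaled generator $\tilde u_i=\sqrt{r_*}\,u_{k_n+i}$, and for a word $\bfb$ let $\tilde u_\bfb=\tilde u_{b_1}\cdots\tilde u_{b_m}$. These make sense once $n$ is large.

\begin{proposition}
\label{prop:densities}
For every word $\bfb$ and every sequence $t_n\to t$, we have $\varphi_{t_n}(\tilde u_\bfb)\to\Phi_\kappa(\bfb)$.
\end{proposition}

\begin{proof}
Fix $m$, $i-k_n$ and $j-k_n$. Expand $\zeta^{i-m}(q-c_n/2)^m$ as a combination of terms $c_n^e\zeta^l$ and $c_n^eq\zeta^l$, using $q^2=\zeta+c_n^2/4$. The expansion is homogeneous when $c_n$ and $q$ have degree $1$ and $\zeta$ has degree $2$, and $c_n/(2\sqrt{r_*})\to\kappa$.

For a term $f$ of the first kind, $[\zeta^j]\Pi f$ is exactly $\frac1{2\pi\ii}\int_{|\omega|=r_*}f\,\omega^{-j-1}d\omega$. For a term of the second kind the same is true up to the error in Lemma~\ref{lem:step}. Adding the terms, substituting $\omega=r_*e^{\ii\theta}$, and using \eqref{eqn:h bounded}, we obtain
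\[
r_*^{\,m/2+j-i}\,K(m;i,j)\longrightarrow\frac1{2\pi}\int_{-\pi}^\pi h_\kappa(\theta)^me^{\ii(i-j)\theta}\,d\theta.
\]
The factors $r_*^{\,j-i}$ do not change a determinant, and $T_\bfb$ is homogeneous of degree equal to the length of $\bfb$. Now apply Proposition~\ref{prop:determinant}.
\end{proof}

Every $\kappa\in[-1,1]$ arises from some choice of parameters, for instance with $x=0$ and $\alpha=1/2$. Therefore $\Phi_\kappa(\bfb)\geq0$ for all $\kappa$ and $\bfb$.

%=================================================================
\section{The limiting process}
\label{sec:process}

Proposition~\ref{prop:densities} only concerns crossings that happen at a single instant. We will pass to time intervals by Taylor expansion, for which we need a bound on the growth of $\Phi_\kappa$. For a finite interval $I\subset\Z$, let $\xi_I=\sum_{i\in I}u_i$.

\begin{lemma}
\label{lem:growth}
For all $m\geq0$ we have $0\leq\Phi_\kappa(\xi_I^m)\leq m!\,e^{12|I|}$.
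\end{lemma}

\begin{proof}
We may take $I=\{1,\ldots,l\}$. Let $\nabla=\sum_{i=1-l}^{l}(i+l)u_i$. The coefficients of $\nabla/l$ are at least those of $\xi_I$, so positivity gives $\Phi_\kappa(\xi_I^m)/m!\leq\Phi_\kappa(e^{\nabla/l})$.

Up to a shift of indices, $\nabla$ is the element $H$ for $S_{2l+1}$ with $x=0$. By Lemma~\ref{lem:state}, $e^{\nabla/l}$ takes $\prod_iy_i^{i+l}$ to $\prod_i(y_i+1/l)^{i+l}$. The polynomial attached to $e^{\nabla/l}$ by \eqref{eqn:conjugation} is thus $\prod_i(1+z_i/l)^{i+l}$. By multilinearity, $\Phi_\kappa(e^{\nabla/l})$ is a single determinant of size $2l$, whose $i$th row consists of Fourier coefficients of $(1+h_\kappa/l)^{i+l}$. This function is bounded by $e^6$. By Bessel's inequality each row has Euclidean norm at most $e^6$, and by Hadamard's inequality the determinant is at most $e^{12l}$.
\end{proof}

We treat the timed word first. Put $t(\tau)=p_n/N+\tau/(\lambda n)$ and
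\[
\widetilde\Xi^{(n)}=\big\{\big(a_p-k_n,\ \lambda n(U_p-p_n/N)\big):1\leq p\leq N\big\}.
\]

\begin{proposition}
\label{prop:timed}
The process $\widetilde\Xi^{(n)}$ converges to a translation-invariant process $\Xi_\kappa$ whose law depends only on $\kappa$. This process satisfies \eqref{eqn:word density} and has intensity $\Phi_\kappa(0)$.
\end{proposition}

\begin{proof}
By \eqref{eqn:parameters},
\[
\frac{H}{\lambda n}=\sum_iw_i\tilde u_i,\qquad\text{where}\quad w_i=\frac{x+k_n+i}{\lambda n\sqrt{r_*}}\to1\quad\text{for each fixed }i.
\]
Let $f:\Z\times\R\to[0,1]$ be a step function which equals $1$ outside $I\times[\tau_0,\tau_1]$, where $I$ is a finite interval. Define $W(\tau)$ in the nilCoxeter algebra by
\[
W(\tau_0)=e^{t(\tau_0)H},\qquad W'(\tau)=W(\tau)\sum_if(i,\tau)w_i\tilde u_i.
\]
This is the generating function for the crossings up to time $t(\tau)$, with each crossing weighted by the value of $f$ at it. For a word $\bfb$ and $\tau\geq\tau_0$, let
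\[
E_n(\tau,u_\bfb)=\tr\big(W(\tau)\,\tilde u_\bfb\,e^{(1-t(\tau))H}\big)/Z,
\]
and extend linearly. Then $E_n(\tau_1,1)$ is the expected product of $f$ over the points of $\widetilde\Xi^{(n)}$. Since $0\leq f\leq1$,
\begin{equation}
\label{eqn:domination}
0\leq E_n(\tau,u_\bfb)\leq\varphi_{t(\tau)}(\tilde u_\bfb),
\end{equation}
with equality on the right at $\tau=\tau_0$. By Proposition~\ref{prop:densities}, the right side tends to $\Phi_\kappa(\bfb)$, uniformly on $[\tau_0,\tau_1]$.

On a time interval where $f(i,\tau)=f_i$ does not depend on $\tau$, we have
\[
\frac{d}{d\tau}E_n(\tau,b)=E_n(\tau,\cD_nb),\qquad\cD_nb=\sum_iw_i(f_i\,u_ib-b\,u_i).
\]
Enlarge $I$ so that it contains the letters of $\bfb$, and let $I_m$ be $I$ extended by $m$ on each side. A term of $\cD_nb$ vanishes if $f_i=1$ and $u_i$ commutes with $b$. So in computing $\cD_n^mu_\bfb$ we may restrict every sum to $i\in I_m$. The result is a sum of $2^m$ products. In each product, the absolute values of the coefficients of the words are at most $1+o(1)$ times those in $\xi_{I_m}^{m+|\bfb|}$, where $|\bfb|$ is the length of $\bfb$. By \eqref{eqn:domination} and Lemma~\ref{lem:growth},
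\begin{equation}
\label{eqn:derivative bound}
\limsup_{n\to\infty}\ \sup_\tau\big|E_n(\tau,\cD_n^mu_\bfb)\big|\leq2^m(m+|\bfb|)!\,e^{12(|I|+2m)}.
\end{equation}

Let $\eta_0=e^{-24}/4$, which depends on neither $\bfb$ nor $f$. Suppose that at some time $\tau$, the numbers $E_n(\tau,b)$ converge to limits $E(\tau,b)$ for all $b$. Let $0\leq\eta\leq\eta_0$, and suppose that $f$ is constant in time on $(\tau,\tau+\eta)$. Apply Taylor's theorem of order $m$, let $n\to\infty$, and then let $m\to\infty$. The remainder disappears by \eqref{eqn:derivative bound}. So $E_n(\tau+\eta,b)$ also converges for all $b$, and its limit is
\begin{equation}
\label{eqn:recursion}
E(\tau+\eta,b)=\sum_{m\geq0}\frac{\eta^m}{m!}\,E(\tau,\cD^mb),\qquad\cD b=\sum_{i\in\Z}(f_i\,u_ib-b\,u_i).
\end{equation}
Starting from $E(\tau_0,\cdot)=\Phi_\kappa$, we reach $\tau_1$ in finitely many steps. Thus $E_n(\tau_1,1)$ has a limit. It depends only on $\kappa$ and $f$, and it is unchanged when $f$ is translated.

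The intensity of $\widetilde\Xi^{(n)}$ at $(i,\tau)$ is $w_i\varphi_{t(\tau)}(\tilde u_i)$, which tends to $\Phi_\kappa(0)$ locally uniformly. So the processes are tight, and any subsequential limit has intensity at most $\Phi_\kappa(0)$. Almost surely such a limit has no point at a discontinuity of $f$, so its expected product of $f$ is $E(\tau_1,1)$. These expectations include the joint generating functions of the counts in finitely many intervals, and hence determine the law. This proves convergence and translation invariance.

To prove \eqref{eqn:word density}, let $f$ equal $e_j\in\{0,1\}$ on $\{b_j\}\times((j-1)\eta,j\eta]$, and $1$ elsewhere. Let $\cD_{(j)}$ be the operator $\cD$ on the $j$th time interval. By \eqref{eqn:derivative bound} and \eqref{eqn:recursion}, the expected product of $f$ is
\[
\Phi_\kappa\big(e^{\eta\cD_{(1)}}\cdots e^{\eta\cD_{(m)}}1\big)+O(\eta^{m+1}),
\]
where the series is truncated after $\eta^m$. By inclusion--exclusion, the probability in \eqref{eqn:word density} is obtained by taking the difference between $e_j=1$ and $e_j=0$ for each $j$. This replaces $e^{\eta\cD_{(j)}}$ by left multiplication by $\eta u_{b_j}$, up to terms of order $\eta^2$, and \eqref{eqn:word density} follows. The case $m=1$ shows that the intensity is also at least $\Phi_\kappa(0)$.
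\end{proof}

The random times move the window by an amount comparable to its width, so removing them takes one more argument.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The variable $\lambda n(U_{p_n}-p_n/N)$ is independent of $\bfa$, and converges in distribution to a centered Gaussian $\Gamma$ of variance $2\lambda^2t(1-t)$. For each fixed $C$,
\[
\max_{|p-p_n|\leq Cn}n\,\Big|U_p-U_{p_n}-\frac{p-p_n}N\Big|\to0\qquad\text{in probability}.
\]
Both facts follow by writing the $U_p$ as normalized partial sums of independent exponential variables. So on bounded sets $\widetilde\Xi^{(n)}$ is, up to a vanishing error, an independent random time shift of $\Xi^{(n)}$. It follows that the sequence $\Xi^{(n)}$ is tight. Moreover, if $\Xi$ is a subsequential limit, independent of $\Gamma$, then the time shift $\Xi+\Gamma$ has the law of $\Xi_\kappa$.

Let $\psi$ be a bounded continuous function of point configurations, and put $\chi(\tau)=\E\psi(\Xi+\tau)-\E\psi(\Xi_\kappa)$. This function is bounded and continuous. Since $\Xi_\kappa$ is stationary, the convolution of $\chi$ with the density of $\Gamma$ vanishes identically. The translates of a Gaussian density span a dense subspace of $L^1(\R)$, by Wiener's theorem, so $\chi=0$. Taking $\tau=0$ shows that $\Xi$ has the law of $\Xi_\kappa$.
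\end{proof}

%=================================================================
\section{The two phases}
\label{sec:phases}

We start with an exact computation for Macdonald's distribution. It will give both Theorem~\ref{thm:first} and the gap probability in the gas phase. Let $P_{n,k}(t)$ be the probability, for $x=0$, that the timed word has no crossing at height $k$ during $[0,t]$. Put
\[
P_k(t)=(1-2t)^{k(k+1)/2}(1-t)^{-k^2}.
\]

\begin{lemma}
\label{lem:gap}
For fixed $n$ and $k$, we have $P_{n,k}(t)=P_k(t)+O(t^{n-k+1})$ as $t\to0$. For fixed $k$ and $0\leq t<1/2$, we have $P_{n,k}(t)\to P_k(t)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Write $H-ku_k=H_<+H_>$, where the two parts contain the letters below and above $k$. By Lemma~\ref{lem:state}, $Z=1$, and $P_{n,k}(t)$ is the value at $X=0$ of $e^{tH_<}e^{tH_>}y^\delta$. Factor
\[
y^\delta=\Big(\prod_{i<k}y_i^i\Big)\,(y_k\cdots y_{n-1})^k\,f,\qquad f=\prod_{i\geq k}y_i^{i-k}.
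\]
The operator $e^{tH_<}$ acts only on the first factor, and takes it to $\prod_{i<k}(X_i+1)^i$. The second factor commutes with $H_>$. The span of the monomials $\prod_{i\geq k}X_i^{e_i}$ with $0\leq e_i\leq i-k$ contains $f$, is preserved by $H_>$, and is killed by $u_1,\ldots,u_k$. So $e^{tH_>}f=e^{tH}f$, and
\[
P_{n,k}(t)=(1-t)^{k(n-k)}\Lambda(\Psi_tf).
\]
By \eqref{eqn:Lambda}, $\Lambda(\Psi_tf)$ is a determinant whose rows come from the polynomials $(X+t)^iy^{\max(i-k,0)}$. Multiplying all of these by $y^k$ multiplies the determinant by $(1-t)^{kn}$. The polynomials become $\zeta^iy^{k-i}$ for $i<k$, and $\zeta^i$ for $i\geq k$. As in Proposition~\ref{prop:determinant},
\[
P_{n,k}(t)=(1-t)^{-k^2}\det\big([\zeta^j]\,\Pi(\zeta^iy^{k-i})\big)_{0\leq i,j<k}.
\]

For $t<1/2$, the function $y=c/2+\sqrt{\zeta+c^2/4}$ is holomorphic at $\zeta=0$, where its value is $c$. If we omit $\Pi$ and take Taylor coefficients at $0$, the matrix is triangular with determinant $c^{k(k+1)/2}$, and we get $P_k(t)$. It remains to bound the effect of $\Pi$.

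When $x=0$, the operator $\Pi$ takes the Taylor polynomial of degree $n-1$ at $\zeta_0$. For small $t$, the remainder is $(\zeta-\zeta_0)^n$ times a bounded holomorphic function on a fixed disc about $0$. Its coefficient of $\zeta^j$ is $O(t^{n-j})$, which proves the first claim.

For the second claim, apply Proposition~\ref{prop:kernel} with $r_*<c^2/4$. The circle integral is then the Taylor coefficient of $q\zeta^i$ at $0$. In the other term, $1-B_{ij}(r)$ is the probability of at most $j$ successes in $n$ trials with success probability $r/(r+\zeta_0)$. This is $O(r^{j-n})$ for each $n$, and it decreases to zero as $n\to\infty$. So the term tends to zero by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
We have $\max_p|U_p-p/N|\to0$ in probability, and $P_k$ is continuous. The theorem follows from the second claim of Lemma~\ref{lem:gap}.
\end{proof}

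\begin{proof}[Proof of Theorem~\ref{thm:phases}]
(1) Take $x_n=n^4$. The ratio of any two weights is at most $(1+n^{-3})^N\to1$, so $\Prob_{n,x_n}$ approaches the uniform distribution in total variation. Here $\eps=0$, $\kappa=0$ and $\lambda=2\sqrt{\alpha(1-\alpha)}$. Since a uniform reduced word is stationary~\cite{AHRV}, the restriction of $\Xi_0$ to positive times is the process $S_{\mathrm{local}}$ of~\cite{GR}, with the same normalization. For the second claim, reversing $\bfa$ preserves $\Prob_{n,x}$ and exchanges $t$ with $1-t$. This fixes $\lambda$ and negates $\kappa$.

(2) By \eqref{eqn:h bounded}, $\Phi_\kappa(0)=\frac1{2\pi\ii}\int_{|\omega|=1}\sqrt{\kappa^2+\omega}\;\omega^{-2}d\omega$. For $0<|\kappa|<1$, in the variable $q=\sqrt{\kappa^2+\omega}$, an antiderivative is
\[
-\frac{q}{q^2-\kappa^2}+\frac1{2\kappa}\log\frac{q-\kappa}{q+\kappa}.
\]
The endpoints are $q=\pm\ii\sqrt{1-\kappa^2}$, and the formula follows. The remaining values of $\kappa$ follow by continuity.

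(3) Let $\hat h(d)$ be the $d$th Fourier coefficient of $h_\kappa$. For $d\geq2$ we have $T_{(0,d)}=z_0z_d$, so
\[
\Phi_\kappa(0,d)-\Phi_\kappa(0)\Phi_\kappa(d)=-\hat h(d)\hat h(-d).
\]
If $|\kappa|<1$, then $h_\kappa$ extends smoothly to $[-\pi,\pi]$, with $h_\kappa(\pm\pi)=\kappa\mp\ii\sqrt{1-\kappa^2}$. Integrating by parts twice gives $\hat h(d)=(-1)^d\sqrt{1-\kappa^2}/(\pi d)+O(d^{-2})$ as $|d|\to\infty$.

(4) By (1) we may take $\kappa=1$. Then $h_1$ is the boundary value of a bounded holomorphic function on the unit disc, whose value at the origin is $1/2$. The matrices in Definition~\ref{def:Phi} are triangular, and
\begin{equation}
\label{eqn:gas}
\Phi_1(\bfb)=2^{-|\bfb|}\,T_\bfb(1,1,\ldots).
\end{equation}
If $\min\bfb'\geq\max\bfb+2$, the two words act on disjoint sets of variables. So $T_{\bfb\bfb'}=T_\bfb T_{\bfb'}$, which proves the first claim.

Let $P(\tau)$ be the probability that $\Xi_1$ misses $\{0\}\times[0,\tau]$. By \eqref{eqn:recursion}, $P$ is given by a convergent power series on every interval $[\tau,\tau+\eta_0]$ with $\tau\geq0$. So it is determined by its derivatives at $0$. These are $P^{(m)}(0)=\Phi_1(\cD^m1)$, where $\cD$ has $f_0=0$ and $f_i=1$ for $i\neq0$.

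On the other hand, $P_{n,k}(t)=\tr(e^{t(H-ku_k)}e^{(1-t)H})$. So $P_{n,k}^{(m)}(0)$ is obtained by applying the map $b\mapsto(H-ku_k)b-bH$ to $1$ a total of $m$ times, and then applying $\varphi_0$. By Lemma~\ref{lem:state} and \eqref{eqn:conjugation}, $\varphi_0(u_\bfb)=T_\bfb(1,1,\ldots)$. Only letters within distance $m$ of $k$ occur, so \eqref{eqn:gas} gives
\[
P^{(m)}(0)=\lim_{k\to\infty}(2k)^{-m}P_{2k,k}^{(m)}(0)=\lim_{k\to\infty}(2k)^{-m}P_k^{(m)}(0).
\]
The second equality is the first claim of Lemma~\ref{lem:gap}. Finally, $P_k(\tau/2k)\to e^{-\tau/2-\tau^2/8}$ locally uniformly for complex $\tau$. This proves the second claim.

(5) By \eqref{eqn:word density}, rescaling time multiplies $\Phi_\kappa(\bfb)$ by a constant to the power $|\bfb|$. It therefore preserves
\[
\lim_{d\to\infty}d^2\Big(\frac{\Phi_\kappa(0,d)}{\Phi_\kappa(0)^2}-1\Big)=\Big(1+\frac{\arcsin\kappa}{\kappa\sqrt{1-\kappa^2}}\Big)^{-2}.
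\]
This decreases strictly from $1/4$ to $0$ as $|\kappa|$ goes from $0$ to $1$.
\end{proof}

As an example, Definition~\ref{def:Phi} gives $\Phi_0(1,2,1)=2/(3\pi)$. The probability that $\Xi_0$ misses $\{0\}\times[0,\tau]$ is then $1-\frac2\pi\tau+\frac2{9\pi}\tau^3+O(\tau^4)$. This agrees with the expansion of the Fredholm determinant found in~\cite{GR}.

%=================================================================
\section{Future work}
\label{sec:future work}

Our results are local. We have not treated the macroscopic trajectories of the wires, about which Young~\cite{young} also asked. At the edges $\alpha=0$ and $\alpha=1$ we have only Theorem~\ref{thm:first}. The crossing rate there grows with the distance from the edge, and the bound of Lemma~\ref{lem:growth} would need a replacement.

The gaps between crossings at a fixed height follow the Gaudin--Mehta law when $\kappa=0$, by~\cite{GR}, and an elementary law when $|\kappa|=1$. It would be interesting to identify the laws in between, perhaps in terms of random matrices.

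Finally, the gas densities \eqref{eqn:gas} are integers divided by powers of two, and the formula in Theorem~\ref{thm:first} is a simple product. This suggests that $\Xi_1$ has a direct construction from independent insertions. A version of Young's growth process on infinitely many wires is a natural candidate.

\end{document}
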